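\documentclass[a4paper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathtt{opt}}
\newcommand{\wdep}{\mathtt{wd}}
\newcommand{\cd}{\mathtt{cd}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{One Grid Suffices for Dynamic Maximum Range Sum:\\ A Short Deterministic Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\em maximum range sum} (MaxRS) problem asks where a given range should be
placed in $\IR^d$ to cover as much weight as possible from a set of $n$ points.
When the range is a ball, Gusain, Rahul and Subramanian showed how to maintain a
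$(\frac12-\eps)$-approximation, with high probability, in
$O(\eps^{-2d-2}\log n)$ amortized time per insertion or deletion. We give a
simpler proof of their theorem, which also yields stronger statements:
\begin{enumerate}
\item For {\em dynamic} MaxRS, a $(\frac12-\eps)$-approximation can be maintained
deterministically in $O(\eps^{-2d}\log(n/\eps))$ worst-case time per update.
\item For {\em colored} MaxRS, the same guarantees hold. This extends their static
$(\frac12-\eps)$-approximation to the dynamic setting.
\end{enumerate}
The algorithm keeps the best placement on one fixed grid. The analysis pairs up
grid points by a reflection and applies the parallelogram law. It needs no grid
shifts, random samples, tail bounds, cap areas or rebuilding.
\end{abstract}

\section{Introduction}

An instance of {\em maximum range sum} (MaxRS) consists of a set $P$ of $n$ points
in $\IR^d$ with non-negative weights\footnote{The result of~\cite{GRS25} for balls
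implicitly makes the same assumption on the weights. Its proof multiplies
inequalities by the weights (Lemma~3.1 there) and discards the points not covered
by the optimal placement (Lemma~3.3 there).} and a range $Q$. Let $\OPT$ be the
largest total weight that a translate of $Q$ can cover. A placement of $Q$ is an
{\em $\alpha$-approximation} if it covers weight at least $\alpha\cdot\OPT$.
Throughout this paper $Q$ is a closed euclidean ball (a {\em $d$-ball}), and $d$
is a constant.

The problem can be solved exactly in $O(n^2)$ time in the plane~\cite{CL86}, and
in $O(n^d)$ time and linear space for every $d\ge2$~\cite{Pet26}. In the plane,
near-linear time $(1-\eps)$-approximations are known, both randomized~\cite{AH08}
and deterministic~\cite{BCH09}. Gusain, Rahul and Subramanian~\cite{GRS25} studied
several variants of MaxRS, and we return to two of them.

\subsection{Dynamic MaxRS}

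In {\em dynamic} MaxRS the range $Q$ is fixed, the set $P$ changes by one insertion
or deletion at a time, and a good placement must be available after every change.
The main theorem of~\cite[Theorem~1.1]{GRS25} says that, for $0<\eps<1/2$, a
randomized algorithm with amortized update time $O(\eps^{-2d-2}\log n)$ maintains
a placement which is a $(\frac12-\eps)$-approximation with probability
$1-n^{-\Omega(1)}$. Here $n$ is the current size of $P$, read as $2$ if there are
fewer than two points. We know of no proof of this theorem other than the original
one. We prove the following.

\begin{theorem}\label{thm:dynamic}
Let $Q$ be a $d$-ball and let $0<\eps<1/2$. A $(\frac12-\eps)$-approximation for
dynamic MaxRS can be maintained deterministically, in
$O(\eps^{-2d}\log(n/\eps))$ worst-case time per update and $O(\eps^{-2d}n)$ space.
\end{theorem}

Since $\log(n/\eps)=O(\eps^{-1}\log n)$, this contains the theorem of~\cite{GRS25}
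for all $d$, $n$ and $\eps$. As the algorithm is deterministic, the updates may
also depend on its earlier answers. Inserting the points one by one gives the
static result~\cite[Theorem~1.2]{GRS25} in the following form.

\begin{theorem}\label{thm:static}
Let $Q$ be a $d$-ball and let $0<\eps<1/2$. A $(\frac12-\eps)$-approximation for
static MaxRS can be computed deterministically in $O(\eps^{-2d}n\log(n/\eps))$
time.
\end{theorem}

\subsection{Colored MaxRS}

In {\em colored} MaxRS the points carry colors in place of weights, and the value
of a placement is the number of distinct colors that it covers. A randomized
$(\frac12-\eps)$-approximation with running time $O(\eps^{-2d-2}n\log n)$ is given
in~\cite[Theorem~1.5]{GRS25}. Our argument recovers this result too, and makes it
dynamic.

\begin{theorem}\label{thm:colored}
Theorems~\ref{thm:dynamic} and~\ref{thm:static} also hold for colored MaxRS.
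\end{theorem}

The other results of~\cite{GRS25} are lower bounds for batched problems and a
$(1-\eps)$-approximation for colored disks. They use different techniques, and we
do not reprove them.

\subsection{The dual setting: maximum depth}

We use the customary dual view. Put a copy of $Q$ around every point of $P$, let it
inherit the weight or color of that point, and call the resulting family of balls
$\cB$. The {\em weighted depth} $\wdep(x)$ of $x\in\IR^d$ is the sum of the weights
$w_B$ of the balls $B\in\cB$ containing $x$. The {\em colored depth} $\cd(x)$ is the
number of distinct colors among these balls. In either case the depth of $x$ equals
the value of the placement centered at $x$, so $\OPT$ is the maximum depth.

\subsection{An overview of the technique}

The proof in~\cite{GRS25} has four components. A family of shifted grids ensures
that an optimal point lies very near the center of some cell (Lemma~2.1 there).
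Random points are drawn from the circumsphere of each non-empty cell, and are
analyzed by a Chernoff bound and a union bound (Lemma~3.1). Every ball containing
the optimal point is shown to cover almost half of the relevant circumsphere, by
moving the ball to a tangent position and estimating an integral formula for the
area of a cap (Lemmas~3.2 and~3.3). Finally, the sample size depends on $n$, so the
structure is rebuilt in epochs and the cost is amortized (Lemma~3.4).

We keep the guiding idea of that proof. If each ball containing an optimal point
covers almost half of some set of candidates, then by double counting one candidate
has almost half the optimal depth. The length scales $\eps$ and $\eps^2$, relative
to the radius, also appear in~\cite{GRS25}.

Our observation is that, after scaling, the integer points already form such a set
of candidates, for an elementary reason. The grid $\IZ^d$ is symmetric about each of
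its points $q$. If $q$ lies slightly inside a large ball and $v$ is a short vector,
then the parallelogram law puts one of $q+v$ and $q-v$ in the ball. This pairing
(Lemma~\ref{lem:half} below) replaces the first three components. The fourth
disappears because the grid does not depend on $n$.

\subsection{Other related work}

Evaluating depth on a fine grid is a familiar device when errors near the
boundaries are tolerated. Aiger, Kaplan and Sharir~\cite{AKS20} use it for
halfspaces and simplices, allowing an object to be miscounted if its boundary is
close to the query point. In a similar spirit, de Figueiredo and
da Fonseca~\cite{FF09} cover weight at least $\OPT$ with a ball enlarged by a factor
of $1+\eps$. Neither relaxation is allowed here. Among dynamic results, Suri, Xue,
Yang and Zhu~\cite{SXYZ25} maintain a $(\frac12-\eps)$-approximation of the maximum
depth of disks in the plane, which need not be congruent, in
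$n^{2/3}\log^{O(1)}n$ amortized update time. Exact dynamic structures for boxes are
given by Bhore et al.~\cite{BSXYZ26}.

\section{Preliminaries}\label{sec:prelim}

Set
\[ k=\lceil d^2/\eps\rceil, \]
and scale the input so that {\em every ball has radius $k^2$}. Note that $k>2d^2$.
We write $\norm{x}$ for the euclidean norm of $x\in\IR^d$, and $\floor{x}$ for the
point obtained by rounding each coordinate down. For an integer $t\ge0$, let
$K_t=\{-t,\dots,t\}^d$. Arithmetic, comparisons and rounding of real numbers take
constant time. Rounding is likewise needed in~\cite{GRS25}, to locate grid cells.

The only outside tool is the augmented red-black
tree~\cite[Chapters~13 and~14]{CLRS09}. It stores $m$ keys, each with a value, and
supports search, insertion and deletion in $O(\log m)$ worst-case time and $O(m)$
space. Within these bounds every node can record a key of largest value in its
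subtree, so a key of largest value overall is available at the root.

\section{The technique: Reflecting points of \texorpdfstring{$\IZ^d$}{the grid}}

\subsection{Dynamic MaxRS with a \texorpdfstring{$d$}{d}-ball}

\subsubsection{Algorithm}

Keep the points $x\in\IZ^d$ of positive depth in an augmented red-black tree, in
lexicographic order, with values $\wdep(x)$. When a ball $B$ is inserted or deleted,
add $w_B$ or $-w_B$, respectively, to the value of each point of $B\cap\IZ^d$. A
point enters the tree when its value becomes positive, and leaves when its value
returns to zero. Report a point of largest value, or the origin if the tree is empty.

\subsubsection{Analysis}

The algorithm always reports a deepest point of $\IZ^d$. The following lemma
contains all the geometry needed to compare its depth with $\OPT$.

\begin{lemma}\label{lem:half}
Let $p\in\IR^d$ and $S=\floor{p}+K_{k+2d}$. Every ball $B$ of radius $k^2$ that
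contains $p$ satisfies $|S\cap B|\ge(\frac12-\eps)|S|$.
\end{lemma}

\begin{proof}
Let $c$ be the center of $B$. Move $p$ a little towards $c$, and round:
\[ p'=p+\frac{2d}{k^2}\,(c-p), \qquad q=\floor{p'}. \]
Since $\norm{c-p}\le k^2$, we have $\norm{p'-p}\le 2d$ and
$\norm{p'-c}\le k^2-2d$. The first bound gives $q\in\floor{p}+K_{2d}$, and hence
$q+K_k\subseteq S$. The second, together with $\norm{q-p'}\le\sqrt d\le d$, gives
$\norm{q-c}\le k^2-d$.

For every $v\in K_k$, the parallelogram law now yields
\[
\frac{\norm{q+v-c}^2+\norm{q-v-c}^2}{2}
=\norm{q-c}^2+\norm{v}^2
\le k^2(k^2-d)+dk^2=k^4 .
\]
So at least one of $q+v$ and $q-v$ lies in $B$. It follows that $B$ contains at
least half of the points of $q+K_k$. By Bernoulli's inequality,
\[
\frac{|S\cap B|}{|S|}
\ge\frac12\left(\frac{2k+1}{2k+4d+1}\right)^{d}
\ge\frac12\left(1-\frac{2d}{k}\right)^{d}
\ge\frac12-\frac{d^2}{k}
\ge\frac12-\eps. \qedhere
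\]
\end{proof}

The point $q$ depends on $B$, but the set $S$ does not. We can therefore sum over
the balls.

\begin{lemma}\label{lem:approx}
Some point of $\IZ^d$ has weighted depth at least $(\frac12-\eps)\cdot\OPT$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:half} to a point $p$ of depth $\OPT$. The average depth of the
points of $S$ is
\[
\frac{1}{|S|}\sum_{x\in S}\wdep(x)
=\sum_{B\in\cB}w_B\,\frac{|S\cap B|}{|S|}
\ge\Big(\frac12-\eps\Big)\sum_{B\in\cB:\;p\in B}w_B
=\Big(\frac12-\eps\Big)\cdot\OPT. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:time}
The algorithm uses $O(\eps^{-2d}n)$ space, and each update takes
$O(\eps^{-2d}\log(n/\eps))$ time.
\end{lemma}

\begin{proof}
The integer points of a ball with center $c$ are found by testing the
$N=(2k^2+1)^d=O(\eps^{-2d})$ points of $\floor{c}+K_{k^2}$. During an update every
stored point lies in one of at most $n+1$ balls, so the tree has at most $(n+1)N$
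keys. The update makes $O(N)$ tree operations, each taking
$O(\log(nN))=O(\log(n/\eps))$ time.
\end{proof}

Lemmas~\ref{lem:approx} and~\ref{lem:time} prove Theorem~\ref{thm:dynamic}, and with
it Theorem~\ref{thm:static}.

\subsection{Colored MaxRS with a \texorpdfstring{$d$}{d}-ball}

The grid stays the same, and the value of a point $x$ in the tree is now $\cd(x)$. A
second red-black tree, keyed by pairs $(x,j)$, stores the number of balls of color
$j$ containing $x\in\IZ^d$ whenever this number is positive. Inserting or deleting a
ball $B$ of color $j$ changes the counter of $(x,j)$ by one for each
$x\in B\cap\IZ^d$. We increase $\cd(x)$ by one when this counter goes from $0$ to
$1$, and decrease it by one when the counter goes from $1$ to $0$.

\begin{proof}[Proof of Theorem~\ref{thm:colored}]
Let $p$ have colored depth $\OPT$, and choose $\OPT$ balls of distinct colors that
contain $p$. Apply Lemma~\ref{lem:approx} to these balls alone, with unit weights.
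It gives an integer point lying in at least $(\frac12-\eps)\cdot\OPT$ of them, and
the colored depth of this point is at least as large. Both trees have at most
$(n+1)N$ keys and an update makes $O(N)$ operations on each, so the bounds of
Lemma~\ref{lem:time} still hold. The static problem is solved by $n$ insertions.
\end{proof}

\section{Future work}

The argument suggests two questions.
\begin{itemize}
\item No fixed grid can guarantee a factor above $\frac12$. Indeed, if two balls of
unit weight touch at a point off the grid, then $\OPT=2$ while every grid point has
depth at most $1$. Is there a comparably simple deterministic algorithm, with
candidates that depend on the input, which achieves the factor $1-\eps$ in
$O_\eps(\log n)$ update time?
\item Our grid has $O(\eps^{-2d})$ points in each ball. How sparse can a fixed set
of candidates be if it is to satisfy Lemma~\ref{lem:approx} for every input?
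\end{itemize}

\end{document}
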